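# A short proof that closed cubic Weingarten surfaces are ellipsoids of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng recently proved that a closed connected $C^4$ surface immersed in $\mathbb R^3$, whose principal curvatures satisfy $\kappa_2=c\kappa_1^3$ in some order at each point, is an ellipsoid of revolution. We give a short elementary proof. The Gauss and Codazzi equations reduce to one Riccati-type identity, and two applications of the first-derivative test force rotational symmetry. We also give a short proof of Cheng's companion theorem on curvature slopes at an umbilic.

## 1. Introduction

Chern [2] observed that ellipsoids of revolution satisfy a relation $\kappa_2=c\kappa_1^3$. Yau [11, Problem 58] asked whether they are the only compact surfaces that do. The answer is yes for analytic surfaces (Simon [9]; see also Voss [10] and Kühnel–Steller [6]), and no for $C^2$ surfaces (Fernández–Mira [3]). The best known positive result is due to Cheng.

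**Theorem A** ([1, Theorem 1.2]). *Let $X:M\to\mathbb R^3$ be a $C^4$ immersion of a nonempty compact surface without boundary. Suppose that, for a fixed $c\in\mathbb R$,*
$$(\kappa_1-c\kappa_2^3)(\kappa_2-c\kappa_1^3)=0\quad\text{on }M.\tag{1}$$
*Then $c>0$, and $X$ embeds each component of $M$ onto an ellipsoid of revolution, possibly a sphere, whose equatorial and axial semiaxes satisfy $b_e=a_e^2/\sqrt c$. Conversely, every such ellipsoid satisfies (1).*

The only earlier proof we know is that of [1]. After a Taylor expansion at umbilics, it has five stages:

1. A cutoff Stokes argument produces an umbilic.
2. A convexity theorem for quasiregular gradients and a growth estimate handle degenerate umbilics.
3. An energy estimate for a singular wave equation handles nondegenerate umbilics.
4. A uniqueness theorem for a nonlinear wave equation propagates the symmetry.
5. A continuation along geodesics closes up the surface.

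**What is new.** We prove Theorem A in full without any of these tools. They are replaced by the pointwise identity (8), its two consequences (9) and (10), and the first-derivative test at an extremum. We use only calculus, ordinary differential equations, the Gauss and Codazzi equations, and the simple connectivity of the sphere. The proof occupies Sections 2–6. Like [1], it leaves the $C^3$ case open.

Section 7, which is not needed for Theorem A, reproves the other theorem of [1]. It extends a result of Hopf [5] from analytic to smooth surfaces.

**Theorem B** ([1, Theorem 1.1]). *Let $p$ be an interior umbilic, with principal curvature $\kappa$, of a $C^\infty$ surface immersed in $\mathbb R^3$. Label the principal curvatures continuously near $p$ and put $w=(\kappa_1-\kappa,\kappa_2-\kappa)$. Suppose that $w$ vanishes identically on no neighborhood of $p$, and that $\operatorname{dist}(w,\Lambda)=o(|w|)$ at $p$ for some line $\Lambda$ through the origin. Then the slope of $\Lambda$ is $0$, $-1$, $\infty$, an odd integer at least $3$, or the reciprocal of such an integer.*

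The proof in [1] uses the Beurling transform, the measurable Riemann mapping theorem and Stoilow factorization. Ours uses Stokes' theorem and the Cauchy–Schwarz inequality.

**Credit for ideas.** Studying the first nonzero Taylor term at an umbilic is Hopf's method. The content of Lemma 1 is in [1], where it has a different and longer proof. Riccati equations along characteristics are a standard device for hyperbolic systems, due to Lax [7]. Lemma 3 adapts the proof of Glaeser's inequality [4]. Lemma 6 is a classical property of quasiregular maps, and the first step of our proof is the logarithmic Caccioppoli estimate used by Onninen and Zhong [8]. No result of these papers is assumed.

Throughout, $N$ is a local unit normal, $A=-dN$ is the shape operator, and $K=\det A$. Tangent vectors are identified with their images under $dX$.

## 2. The leading term at an umbilic

Suppose $A(p)=\kappa I$. Write the surface near $p$ as the graph of a function $h(x)$ over its tangent plane, with $p$ at $x=0$ and $N$ pointing upward. Put $r=|x|$ and
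$$F(x)=\frac{Dh}{\sqrt{1+|Dh|^2}}-\kappa x .$$
The first term is the horizontal part of $-N$. Hence, in these coordinates,
$$DF=A-\kappa I,\qquad F(0)=0,\qquad DF(0)=0.\tag{2}$$

**Lemma 1.** *Suppose that $\kappa_2-\kappa=(\sigma+o(1))(\kappa_1-\kappa)$ at $p$, where $\sigma\in\mathbb R\setminus\{0,-1\}$. Suppose also that the surface is $C^n$, $n\ge3$, and that the first nonzero Taylor term of $F$ at $0$ has degree $n-1$. Then $n$ is even, $\sigma\in\{n-1,\,1/(n-1)\}$, and for some $a\neq0$*
$$A=\kappa I+\frac an D^2(r^n)+o(r^{n-2}).$$

*Proof.* The matrix $DF$ is self-adjoint for the induced metric, which is $I+O(r^2)$. So its leading term is symmetric, and $DF=D^2P+o(r^{n-2})$ for a homogeneous polynomial $P\ne0$ of degree $n$. The hypothesis on the eigenvalues gives
$$\det D^2P=\gamma(\Delta P)^2,\qquad \gamma=\sigma/(1+\sigma)^2\neq0 .$$
Write $P=r^nf(\theta)$, where $f$ is a real trigonometric polynomial. On the unit circle, in the polar frame,
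$$D^2P=\begin{pmatrix}n(n-1)f&(n-1)f'\\(n-1)f'&nf+f''\end{pmatrix}.$$
Its trace is $T=f''+n^2f$, and the equation becomes
$$n(n-1)fT-(n-1)^2(f'^2+n^2f^2)=\gamma T^2.\tag{3}$$
In particular $T\not\equiv0$. Differentiating (3) gives
$$\bigl(n(n-1)f-2\gamma T\bigr)T'=(n-1)(n-2)f'T.\tag{4}$$
Both identities hold for all complex $\theta$.

Suppose $T$ has a complex zero of order $m\geq1$. Since $T'$ has order $m-1$ there, (4) gives $f=0$ at that point, and then (3) gives $f'=0$. As $T=f''+n^2f$, the zero of $f$ has order $m+2$. The left side of (3) then vanishes to order at least $2m+2$, and the right side to order exactly $2m$. This is impossible.

So $T$ is a Laurent polynomial in $e^{i\theta}$ without zeros, hence a monomial. Being real for real $\theta$, it is constant. By (4), $f$ is constant too. Thus $P$ is a multiple of $r^n$, and $n$ is even. The eigenvalues of $D^2P$ have ratio $n-1$, so $\gamma=(n-1)/n^2$, which gives the two values of $\sigma$. ∎

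## 3. The basic identity

In Sections 3–6, $X$ is as in Theorem A. We may assume that $M$ is connected. At a point farthest from the origin we have $K>0$, while (1) gives $K=c\kappa_i^4$ for some $i$ at every point. Hence $c>0$ and $K\ge0$. Replacing $X$ by $X/\sqrt c$, we assume $c=1$.

Put $t=K^{1/4}$. This function is continuous on $M$, and $C^2$ where it is positive. Where $t=0$ we have $A=0$. Where $t>0$ we choose $N$ so that $A$ is positive definite, and its eigenvalues are then $t$ and $t^3$. The set of nonumbilic points is
$$\Omega=\{t\ne0,1\}.$$
Where $t>0$, put $s=|t^{-2}-1|^{1/2}$. On $\Omega$,
$$s^2t^2=|1-t^2|,\qquad d\log t=(t^2-1)\,d\log s.\tag{5}$$

Locally on $\Omega$, choose a $C^2$ orthonormal frame with $Ae_1=te_1$ and $Ae_2=t^3e_2$. Define vector fields $L_\pm$ and $C^1$ functions $b_\pm$, $k_\pm$ by
$$L_\pm=t^{-1}e_2\pm\sqrt3\,e_1,\qquad b_\pm=L_\pm\log s,\qquad k_\pm=s^2t^2(1+b_\pm^2).\tag{6}$$
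The $L_\pm$ are the characteristic directions of equation (1). Our goal is to show that $b_+=b_-$, that is, $e_1t=0$.

Reversing $e_1$ exchanges $b_+$ and $b_-$. Reversing both $e_1$ and $e_2$ changes the signs of both. Therefore
$$b_+b_-,\qquad \max(|b_+|,|b_-|),\qquad \max(k_+,k_-),\qquad \min(k_+,k_-)$$
are well-defined continuous functions on $\Omega$. Moreover, at any one given point we can choose the frame so that
$$b_+\ge|b_-|.\tag{7}$$

**Lemma 2.** *On $\Omega$,*
$$L_\mp b_\pm=-t^2(1+b_\pm^2)-b_\pm(b_\pm-b_\mp).\tag{8}$$
*Consequently, for every constant $j$,*
$$L_-(st^jb_+)=-st^j\Bigl[t^2+(1+t^2)b_+^2-\bigl(2+j(t^2-1)\bigr)b_+b_-\Bigr],\tag{9}$$
*and*
$$L_\mp k_\pm=-2s^2t^2\bigl[t^2+(1+t^2)b_\pm^2\bigr]\,(b_\pm-b_\mp).\tag{10}$$

*Proof.* Put $u=e_1\log s$ and $v=t^{-1}e_2\log s$, so that $b_\pm=v\pm\sqrt3u$. By (5),
$$e_1t=t(t^2-1)u,\qquad e_2t=t^2(t^2-1)v.$$
Define $\alpha,\beta$ by $\nabla_{e_1}e_2=\alpha e_1$ and $\nabla_{e_2}e_2=\beta e_1$. In our frame,
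$$\nabla_{e_1}A=\begin{pmatrix}e_1t&(t^3-t)\alpha\\(t^3-t)\alpha&3t^2e_1t\end{pmatrix},\qquad
\nabla_{e_2}A=\begin{pmatrix}e_2t&(t^3-t)\beta\\(t^3-t)\beta&3t^2e_2t\end{pmatrix}.$$
The Codazzi equation $(\nabla_{e_1}A)e_2=(\nabla_{e_2}A)e_1$ therefore gives
$$\alpha=tv,\qquad\beta=3t^2u,\qquad
\nabla_{e_1}A=\begin{pmatrix}e_1t&e_2t\\e_2t&3t^2e_1t\end{pmatrix}.\tag{11}$$
The Gauss equation $t^4=e_1\beta-e_2\alpha-\alpha^2-\beta^2$ becomes
$$t^{-1}e_2v-3e_1u=-t^2(1+v^2+3u^2)-6u^2.$$
Applying $[e_1,e_2]=\alpha e_1+\beta e_2$ to $\log s$ gives
$$t^{-1}e_2u-e_1v=-2(1+t^2)uv.$$
The first of these two equations plus $\pm\sqrt3$ times the second is (8).

By (5), $L_\mp\log(st^j)=\bigl(1+j(t^2-1)\bigr)b_\mp$. Now (9) and (10) follow from (8) and the product rule. ∎

## 4. Limits at umbilics

Call a point $p$ with $t(p)=1$ a *pole* if it has both of the following properties:

- Some punctured neighborhood of $p$ lies in $\Omega$, is foliated by level circles of $s$ surrounding $p$, and satisfies $b_+b_->0$.
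- The functions $k_+$ and $k_-$ have a common finite limit at $p$.

**Lemma 3.** *If $p\in M\setminus\Omega$ is not a pole, then $st^3|b_\pm|\to0$ as one approaches $p$ within $\Omega$.*

*Proof.* By (5) and (6),
$$st^3|b_\pm|=\frac{|e_2t\pm\sqrt3\,t\,e_1t|}{\sqrt{|1-t^2|}}.\tag{12}$$

**The case $t(p)=0$.** Since $A(p)=0$ and $\det A\ge0$ near $p$, we have $\det\nabla_\xi A\ge0$ for every $\xi\in T_pM$. Neither $|\nabla A|$ nor $\det\nabla_\xi A$ depends on the sign of the normal, and both are continuous. So by (11), $e_1t$ stays bounded as we approach $p$, and
$$\liminf\,\bigl(3t^2(e_1t)^2-(e_2t)^2\bigr)\ge0 .$$
Thus $t\,e_1t\to0$ and $e_2t\to0$, and (12) tends to $0$.

**The case $t(p)=1$.** Use the coordinates of Section 2, with $\kappa=1$ and $\sigma=3$. By Lemma 1, $F$ has no quadratic term, and
$$A=I+\frac a4D^2(r^4)+o(r^2),$$
where $a=0$ if $F$ has no cubic term either. The matrix $\frac14D^2(r^4)$ has radial eigenvalue $3r^2$ and angular eigenvalue $r^2$. Taking determinants gives $t=1+ar^2+o(r^2)$. Since $t$ is $C^2$,
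$$Dt(0)=0,\qquad D^2t(0)=2aI .$$
In particular, *every point where $t=1$ is a critical point of $t$.*

Suppose $a\ne0$. Then a punctured neighborhood of $p$ lies in $\Omega$, and there
$$s^2=(2|a|+o(1))r^2,\qquad d\log s=\frac{dt}{t^3-t}=\frac{dr}r+o(1/r).$$
So $s$ increases along rays from $p$, and its small level sets near $p$ are circles. In the polar frame, $(A-I)/(ar^2)\to\operatorname{diag}(3,1)$, and the eigenvalue belonging to $e_2$ tends to $3$. Hence $dr(e_1)\to0$ and, with the appropriate sign of $e_2$, $dr(e_2)\to1$. It follows that $b_\pm=(1+o(1))/r$ and $k_\pm\to2|a|$. So $p$ is a pole, contrary to hypothesis.

Therefore $a=0$. Given $\delta>0$, we have $\|D^2t\|\le\delta$ on some disk $r<2\rho$. Let $|x|<\rho$ and suppose $g=|Dt(x)|>0$. Since $g\le\delta|x|$, the segment
$$x+\tau Dt(x)/g,\qquad|\tau|<g/\delta,$$
lies in that disk. Along it, $dt/d\tau\ge g-\delta|\tau|>0$. So the segment contains no critical point of $t$, and hence no point with $t=1$. By integration, $t$ takes on it every value at distance less than $g^2/(2\delta)$ from $t(x)$. Consequently
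$$|Dt(x)|^2\le2\delta\,|t(x)-1| .$$
As $\delta$ is arbitrary, (12) tends to $0$. ∎

## 5. Two maximum principles

Let $W$ be any component of the open set $\{q\in\Omega:dt(q)\neq0\}$. The sign of $t-1$ is constant on $W$, so $t$ is a function of $s$ there.

**Proposition 4.** *The boundary of $W$ contains a pole.*

*Proof.* Take $j=1$ if $t>1$ on $W$, and $j=3$ if $t<1$ on $W$. In both cases
$$|2+j(t^2-1)|\le1+t^2\qquad\text{and}\qquad t^j\le t^3\quad\text{on }W.$$
The function $\mu=st^j\max(|b_+|,|b_-|)$ is positive on $W$. It tends to $0$ at boundary points lying in $\Omega$, because $dt=0$ there. If $\partial W$ contains no pole, it also tends to $0$ at all other boundary points, by Lemma 3. Since $M$ is compact, $\mu$ then attains a maximum at some $q\in W$.

Choose the frame so that (7) holds at $q$. Then $st^jb_+\le\mu$ near $q$, with equality at $q$, so $q$ is a critical point of $st^jb_+$. But (7) and (9) give
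$$L_-(st^jb_+)\le-st^{j+2}<0\quad\text{at }q,$$
a contradiction. ∎

**Proposition 5.** *We have $b_+=b_-$ on $\Omega$.*

*Proof.* Where $dt=0$, both sides vanish. So it suffices to prove the equality on each $W$. Let $p\in\partial W$ be a pole. Extend $k_\pm$ to $p$ by their common limit $k_0$.

On the open set $V=\{q\in\Omega:b_+b_->0\}$ we have $ds\ne0$. Start with the small level circles of $s$ around $p$, and move them by the flow of the $C^1$ field $\nabla s/|\nabla s|^2$ for as long as the whole circle remains in $V$. This gives a maximal family of circles
$$\Gamma_\tau\subset V\cap\{s=\tau\},\qquad0<\tau<\tau_*\le\infty .$$
Their union $U$ is open and connected and meets $W$, so $U\subset W$. For each $\tau<\tau_*$, the set $D_\tau=\{p\}\cup\{q\in U:s(q)\le\tau\}$ is compact.

**Step 1: $k_+=k_-=k_0$ on $U$.** Fix $\tau<\tau_*$ and $\delta>0$. At any $q\in D_\tau\setminus\{p\}$, choose the frame as in (7). Then $b_+\ge b_->0$ and $k_+\ge k_-$ at $q$. So $L_\pm s>0$ at $q$, and (10) gives
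$$L_-(k_+-\delta s)<0,\qquad L_+(k_-+\delta s)>0\quad\text{at }q.$$
A short step from $q$ in either direction $-L_-$ or $-L_+$ decreases $s$, and so stays in $D_\tau$. The first step increases $\max(k_+,k_-)-\delta s$. The second decreases $\min(k_+,k_-)+\delta s$. Hence the maximum of the former function on $D_\tau$, and the minimum of the latter, are both attained at $p$. That is,
$$k_0-\delta s\le k_\pm\le k_0+\delta s\quad\text{on }D_\tau .$$
Letting $\delta\to0$ proves the claim. Since $b_+b_->0$ on $U$, we conclude that
$$b_+=b_-,\qquad b_\pm^2=\frac{k_0}{s^2t^2}-1\qquad\text{on }U.\tag{13}$$

**Step 2: $U=W$.** Otherwise there is a point $q\in W\cap\partial U$. Since each $D_\tau$ is compact, $s\to\tau_*$ along every sequence in $U$ converging to a point of $\partial U\setminus\{p\}$. Thus $\tau_*=s(q)<\infty$. Since $t$ is a function of $s$ on $W$, we also have $t=t(q)$ on all of $\partial U\setminus\{p\}$, so this set lies in $\Omega$.

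By (13) and continuity, $b_+b_-=b_\pm^2$ is constant on $\partial U\setminus\{p\}$. The constant is positive because $dt(q)\ne0$. Hence $\overline U\setminus\{p\}\subset V$. As $\tau\to\tau_*$, the circles therefore stay in a compact subset of $V$, and the flow continues beyond $\tau_*$. This contradicts maximality. ∎

## 6. Proof of Theorem A

We claim that $t>0$ on $M$, and that there is a positive definite symmetric $3\times3$ matrix $S$, with a repeated eigenvalue, such that
$$SX+N/t\ \text{ is constant on }M.\tag{14}$$
If $\Omega$ is empty, then $t\equiv1$ by connectedness, since $K>0$ somewhere. In that case $S=I$ works.

Otherwise let $\Omega_0$ be a component of $\Omega$. By Proposition 5 we may write $b=b_+=b_-$. In the notation of Lemma 2, $u=0$ and $v=b$. Equations (5) and (8) give
$$e_1t=e_1b=0,\qquad e_2t=t^2(t^2-1)b,\qquad e_2(st)=st^4b,\qquad e_2b=-t^3(1+b^2).$$
Write $\partial_i$ for the derivative of an $\mathbb R^3$-valued function along $e_i$. By (11),
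$$\partial_1e_2=tb\,e_1,\qquad\partial_2e_2=t^3N,\qquad\partial_1N=-te_1,\qquad\partial_2N=-t^3e_2 .$$
Hence the vector $\mathbf a=st(e_2+bN)$ satisfies
$$\partial_1\mathbf a=st(tb-tb)e_1=0,\qquad
\partial_2\mathbf a=st^4\bigl[b(e_2+bN)+N-(1+b^2)N-be_2\bigr]=0 .$$
A change of frame affects only the sign of $\mathbf a$. Let $\varepsilon$ be the sign of $1-t^2$ on $\Omega_0$. Then the matrix $S=I-\varepsilon\,\mathbf a\mathbf a^{\mathsf T}$ and the positive number $|\mathbf a|^2=k_\pm$ are constant on $\Omega_0$. Using $\varepsilon s^2t^2=1-t^2$, we find
$$Se_1=e_1=-\partial_1(N/t),\qquad Se_2=t^2e_2+(t^2-1)bN=-\partial_2(N/t).$$
So $SX+N/t$ is constant on $\Omega_0$.

In particular $1/t$ is bounded on $\Omega_0$, so $t=1$ on $\partial\Omega_0$. At a boundary point that is not a pole, Lemma 3 would give $k_\pm\to0$, which is false. So every boundary point is a pole. A small punctured disk around such a pole lies in $\Omega$ and meets $\Omega_0$, so it lies in $\Omega_0$. Thus $\overline{\Omega_0}$ is open and closed, and equals $M$. This proves $t>0$ and (14).

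A maximum point of $|t-1|$ lies in $\Omega_0$ and has $b=0$. Evaluating $S$ there shows that its eigenvalues are $1$, $1$ and $1-\varepsilon s^2t^2=t^2>0$. The claim is proved.

Since $S$ is invertible, we may translate $X$ so that the constant in (14) is zero. Then
$$d\langle SX,X\rangle=-2t^{-1}\langle N,dX\rangle=0 .$$
So $X$ maps $M$ into an ellipsoid of revolution. As a map to that ellipsoid, $X$ is a local diffeomorphism from a compact connected surface, hence a covering. The ellipsoid is simply connected, so $X$ is a diffeomorphism onto it.

Finally, undo the scaling. Parametrize an ellipsoid of revolution by
$$(a_e\sin\phi\cos\theta,\ a_e\sin\phi\sin\theta,\ b_e\cos\phi).$$
With $E=a_e^2\cos^2\phi+b_e^2\sin^2\phi$, its principal curvatures are
$$\kappa_{\rm par}=\frac{b_e}{a_e\sqrt E},\qquad
\kappa_{\rm mer}=\frac{a_eb_e}{E^{3/2}}=\frac{a_e^4}{b_e^2}\,\kappa_{\rm par}^3 .$$
On the axis both equal $b_e/a_e^2$. Hence (1) holds everywhere if and only if $c=a_e^4/b_e^2$. This gives the semiaxis relation and the converse. ∎

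## 7. Proof of Theorem B

**Lemma 6.** *Let $F$ be a smooth map from a disk centered at $0\in\mathbb R^2$ to $\mathbb R^2$, with $|F|<1$ and $|DF|^2\le C\det DF$ for a constant $C>0$. If $F\not\equiv0$, then $F$ does not vanish to infinite order at $0$.*

*Proof.* On $\{F\ne0\}$ put
$$\ell=-\log|F|>0,\qquad \vartheta=d\arg F,\qquad G=|DF|/|F| .$$
The form $\vartheta$ is closed, $|d\ell|\le G$, $|\vartheta|\le G$, and $-d\ell\wedge\vartheta=|F|^{-2}\det DF\,dx$, where $dx$ is the area form.

Let $g$ be a nonincreasing, locally Lipschitz function on $(0,\infty)$ that vanishes on $[T,\infty)$. Then $g(\ell)\vartheta$ extends by zero to a locally Lipschitz form on the disk. Almost everywhere,
$$d\bigl(g(\ell)\vartheta\bigr)\ge C^{-1}\,\mathbf 1_{\{\ell<T\}}\,|g'(\ell)|\,G^2\,dx.\tag{15}$$

**Step 1: some circle $r=R$ contains no zero of $F$.** Take $g(\ell)=(1/\ell-1/T)_+$. Multiply (15) by $\eta^2$, where $\eta\ge0$ is smooth with compact support, and integrate by parts:
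$$\int_{\ell<T}\eta^2\frac{G^2}{\ell^2}\le2C\int_{\ell<T}\eta\,|d\eta|\,\frac G\ell .$$
By Cauchy–Schwarz, the left side is at most $4C^2\int|d\eta|^2$. Let $T\to\infty$. By Fubini's theorem, on almost every circle centered at $0$, the function $|d\log\ell|\le G/\ell$ is integrable over the part where $F\ne0$. Since $\log\ell\to\infty$ at zeros of $F$, on such a circle $F$ vanishes everywhere or nowhere. As $\{F\ne0\}$ is open and nonempty, the second alternative occurs for some radius $R$.

**Step 2: the order of vanishing is bounded.** Take $g(\ell)=(T-\ell)_+$. By (15) and Stokes' theorem,
$$\int_{\{r<R,\ \ell<T\}}G^2\le CT\int_{r=R}G=C'T,$$
where $C'$ does not depend on $T$.

Suppose $|F|\le r^m$ near $0$, with $m>0$. For small $\rho$ take $T=m\log(1/\rho)$, and let $\ell_0=\max_{r=R}\ell$. Along each ray, $\min(\ell,T)$ falls from $T$ at $r=\rho$ to at most $\ell_0$ at $r=R$. So by Cauchy–Schwarz,
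$$(T-\ell_0)^2\le\log(R/\rho)\int_\rho^R\mathbf 1_{\{\ell<T\}}G^2\,r\,dr .$$
Integrating over the angle gives $2\pi(T-\ell_0)^2\le C'T\log(R/\rho)$. Divide by $\log^2\rho$ and let $\rho\to0$ to obtain $m\le C'/2\pi$. ∎

*Proof of Theorem B.* Let $\sigma$ be the slope of $\Lambda$, and assume $\sigma\notin\{0,-1,\infty\}$. The hypothesis then says that
$$\kappa_2-\kappa=(\sigma+o(1))(\kappa_1-\kappa).$$
Take $F$ as in Section 2. By (2), $DF$ has eigenvalues $\kappa_1-\kappa$ and $\kappa_2-\kappa$, and it is self-adjoint for a metric close to the Euclidean one. So on a small disk we have $|F|<1$, $F\not\equiv0$, and
$$|DF|^2\le C\operatorname{sign}(\sigma)\det DF .$$
Apply Lemma 6, after exchanging the two components of $F$ if $\sigma<0$. It shows that $F$ has a first nonzero Taylor term. By (2), its degree is $n-1$ for some $n\ge3$. By Lemma 1, $n$ is even and $\sigma$ equals $n-1$ or $1/(n-1)$. ∎

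## References

[1] H. Cheng, *Umbilic slopes and cubic Weingarten surfaces*, arXiv:2609.19188 (2026).

[2] S.-S. Chern, *Some new characterizations of the Euclidean sphere*, Duke Math. J. 12 (1945).

[3] I. Fernández and P. Mira, *Elliptic Weingarten surfaces: singularities, rotational examples and the halfspace theorem*, Nonlinear Anal. 232 (2023); arXiv:2203.04043.

[4] G. Glaeser, *Racine carrée d'une fonction différentiable*, Ann. Inst. Fourier 13 (1963).

[5] H. Hopf, *Differential Geometry in the Large*, 2nd ed., Lecture Notes in Math. 1000, Springer, 1989.

[6] W. Kühnel and M. Steller, *On closed Weingarten surfaces*, Monatsh. Math. 146 (2005).

[7] P. D. Lax, *Development of singularities of solutions of nonlinear hyperbolic partial differential equations*, J. Math. Phys. 5 (1964).

[8] J. Onninen and X. Zhong, *Mappings of finite distortion: a new proof for discreteness and openness*, Proc. Roy. Soc. Edinburgh Sect. A 138 (2008).

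[9] U. Simon, *Yau's problem on a characterization of rotational ellipsoids*, Asian J. Math. 11 (2007).

[10] K. Voss, *Über geschlossene Weingartensche Flächen*, Math. Ann. 138 (1959).

[11] S.-T. Yau, *Problem section*, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982.
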